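# Pricing and Dispatch in Shared Vehicle Systems: A Constant-Factor Approximation for Every Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ride-hailing platform sets prices, moves empty vehicles, and chooses which vehicle picks up each customer. Closed queueing networks are the standard steady-state model for these decisions. Once the last decision, dispatch, is included, known guarantees need a fleet size $m$ at least comparable to the number of locations $n$. Otherwise state-independent policies can lose an unbounded factor.

We give an efficiently computable state-dependent policy for joint pricing, dispatch and repositioning with travel times. Its approximation ratio is at most an absolute constant, for every network and every fleet size. More precisely, the ratio is $1+O((n^*/m)^{1/5})$, where $n^*\le\min\{m,n\}$ measures how many vehicles a linear relaxation keeps idle. The policy has an explicit stationary distribution, which we analyze by spectral methods.

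## 1 Introduction

Every ride in a shared vehicle system changes where supply will be available next. Banerjee, Freund and Lykouris [BFL22] showed that this feedback can be controlled through a flow relaxation. With $m$ vehicles, $n$ locations and instantaneous trips, their state-independent policies have approximation ratio $1+(n-1)/m$ for pricing, repositioning and dispatch.

That guarantee suits docked bike-sharing, where a station holds many vehicles. In ride-hailing, however, $n$ depends on how finely the city is described, and a faithful description has many more pickup points than vehicles. The ratio then grows without bound. Elmachtoub and Shi [ES26] recently removed this dependence for systems in which a customer can only use a vehicle at her own location.

On a fine network, a customer rarely has a vehicle at exactly her location, so the platform must choose among the vehicles within reach. A good policy therefore has to look at where the vehicles are. Vehicles at different locations then compete for the same customers, and the classical product form is lost. Moreover, a vehicle that loses one customer takes another and ends up elsewhere. Even rare conflicts can thus move the steady state far from the planned one.

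We show that these effects cost only a constant factor under suitable control.

### 1.1 Outline of our Contributions

The model of Section 2 allows arbitrary compatibilities between locations and customers. Prices, rewards and mean trip durations may all depend on the location of the dispatched vehicle. We compare against a linear program whose value $\mathrm{LP}$ bounds the reward of every policy.

In Section 3 we construct a policy whose long-run reward is at least
$$
\frac{\mathrm{LP}}{1+C\,(n^*/m)^{1/5}},
$$
where $C$ is an absolute constant and $1\le n^*\le\min\{m,n\}$ (Theorem 12). This has two consequences.

- Since $n^*\le m$, the ratio never exceeds $1+C$. To our knowledge, this is the first constant-factor guarantee for closed networks with dispatch.
- The policy is asymptotically optimal whenever $n^*/m\to0$, however fast $n$ grows.

Section 4 extends the guarantee to all trips simultaneously and shows its limits. Approximating the optimal value within a constant below $e/(e-1)$ is NP-hard. If a vehicle's state after a ride may depend on its state before the ride, the relaxation has an unbounded gap.

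The constant produced by our proof is very large, and we have optimized neither it nor the exponent. Earlier bounds remain numerically better without dispatch, and when $n$ is fixed and $m\to\infty$.

### 1.2 Technical Contributions

Each vehicle follows a circulation that depends only on the positions of the other vehicles. A balance function $W$ sets its speed, and the stationary distribution is a product measure reweighted by $W$. The construction has three steps.

1. **There are only $O(m)$ bottleneck directions.** Two vehicles that compete for a customer would deliver her to the same place, so their routes can be exchanged there. The graph recording these exchanges has at most $4m$ small Laplacian eigenvalues, whatever $n$ is.
2. **Other congestion can be bypassed.** If congestion is small on the span of the corresponding eigenvectors, we can damp the flow on every congested arc while conserving flow exactly. This replaces all capacity constraints by one matrix inequality of dimension $O(m)$.
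3. **The matrix inequality is cheap to enforce.** We define $W$ by a convex program with a log-determinant barrier, and bound its normalizing constant with a supermartingale.

Balance functions come from Whittle networks [Ser99, BP03], and Massoulié [Mas07] defined one through a concave optimization problem. The moving barrier in step 3 adapts the method of Batson, Spielman and Srivastava [BSS12], and the resulting bound is in the spirit of Talagrand's convex-distance inequalities [Tal95]. Counting eigenvalues by a trace, and approximating cuts by low eigenvectors, are ideas from spectral partitioning [ABS15].

### 1.3 Related Work

Waserhole and Jost [WJ16] proved the ratio $1+(n-1)/m$ for throughput under pricing. It was extended in [BFL22] to other objectives and controls, and Benjaafar and Shen [BS23] improved the bounds with travel times. Elmachtoub and Shi [ES26] found the tight guarantee for static pricing, which is always at least one half of the optimum. They allow repositioning and general travel-time distributions, but not dispatch. Their bound on total availability corresponds to constraint (4) below.

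For dispatch, Banerjee, Kanoria and Qian [BKQ18] obtain exponentially small loss under a resource pooling condition. Kanoria and Qian [KQ24] obtain an additive loss of $O(1/m)$ for joint pricing and dispatch with unknown demand. Both bounds have network-dependent constants. Balseiro, Brown and Chen [BBC21] let $m$ and $n$ grow proportionally, for pricing in hub-and-spoke networks.

Constant factors are known for related matching problems. There, either supply arrives exogenously [AS22, ANNS26], or a resource returns with its original compatibilities [DSSX21, ANN26]. In neither case does a match relocate supply. Constraints like (3) below are standard in the first of these literatures.

## 2 Preliminaries

### 2.1 Basic Setting

There are $m$ identical *units* (vehicles) and $n$ *nodes* (locations). Customers of type $k$ arrive in independent Poisson processes of rates $\phi_k>0$ and have destination $j(k)$. The platform's options form a finite directed multigraph, which we assume is strongly connected. An arc $e$ has a tail $i(e)$, a reward $r_e\in\mathbb R$ and a mean duration $\tau_e\ge0$. Durations are independent and exponential, or zero if $\tau_e=0$. There are two kinds of arcs.

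- The *service arcs* $E_k$ of type $k$ all have head $j(k)$. When a type-$k$ customer arrives, the platform may make one offer, consisting of an arc $e\in E_k$ and an idle unit at $i(e)$. She accepts with probability $q_e\in(0,1]$, in which case the unit traverses $e$ and earns $r_e$. Unserved customers leave.
- An *empty arc* has $r_e\le0$. An idle unit at its tail may be sent along it at any time.

Parallel service arcs encode a finite menu of prices, and arcs with different tails encode dispatch. The rewards can represent throughput, revenue or welfare, net of pickup costs. No regularity of valuations is needed. Appendix B treats repositioning that is allowed only at the end of a ride.

A policy may be randomized and history-dependent, and must make finitely many moves in expectation in finite time. Let $\mathrm{OPT}$ be the supremum of the long-run expected reward rate over policies and initial states. Running times are measured in $m$ and the input size, and treat eigendecompositions and convex programs as solved exactly.

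### 2.2 The Flow Relaxation

Let $x_e\ge0$ be the rate of trips on $e$, and let $a_i\ge0$ be the mean number of idle units at $i$. Define $\mathrm{LP}$ as the maximum of $r\cdot x$ subject to
$$x\text{ is a circulation},\tag{1}$$
$$\sum_{e\in E_k}x_e/q_e\le\phi_k\quad\text{for all }k,\tag{2}$$
$$\sum_{e\in E_k:\,i(e)=i}x_e/q_e\le\phi_k a_i\quad\text{for all }i,k,\tag{3}$$
$$\sum_i a_i+\sum_e\tau_ex_e\le m.\tag{4}$$

**Lemma 1 (from state-dependent policies to the relaxation).** $\mathrm{OPT}\le\mathrm{LP}$.

The proof is in Appendix A. Define
$$n^*=\max\Big\{1,\ \min\big\{\textstyle\sum_i a_i:(x,a)\text{ is optimal}\big\}\Big\}.$$
Constraint (4) gives $n^*\le m$. By (2), no $a_i$ needs to exceed $1$, so $n^*\le n$.

A feasible solution is *$\rho$-spread* if (3) holds with right-hand side $\rho\phi_ka_i$. Every feasible solution is $1$-spread.

### 2.3 The Need for State Dependence

A state-independent dispatch policy sends each customer to a node drawn from a distribution that depends only on her type. She is lost if that node is empty.

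**Proposition 2.** For all $m,n$ there is an instance with $\mathrm{OPT}=1$ and $n^*=1$ on which every state-independent policy earns at most $\sqrt{m/n}$.

*Proof.* For each node, take one type of rate $1/n$ with that destination. Every node can serve every type, with $q_e=r_e=1$ and $\tau_e=0$, and there are no empty arcs. A single unit can serve everyone, and $x_e=1/n^2$, $a_i=1/n$ is optimal for the relaxation.

Suppose customers are sent to $i$ at rate $\mu_i$, and $i$ is nonempty a fraction $\bar a_i$ of the time. The outflow $\mu_i\bar a_i$ equals the inflow, which is at most $1/n$. Hence $\mu_i\bar a_i\le\sqrt{\mu_i\bar a_i/n}$. Now apply Cauchy–Schwarz with $\sum\mu_i\le1$ and $\sum\bar a_i\le m$. ∎

## 3 Our Approximation Framework

Until Theorem 12, fix the following data:

- a number $\delta\in[m^{-1/5},1]$;
- a strictly positive $\delta^4$-spread solution $(x,a)$ for which (4) is tight;
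- arc weights $\omega\ge0$.

We construct a policy that earns nearly $\omega\cdot x$ when trips are valued by $\omega$. Our parameters are
$$
\rho=\delta^4,\qquad \lambda=\delta^{-3},\qquad \nu=\delta^{-1},\qquad \alpha=10^{-4}\delta^2,
$$
$$
U=2\delta^{-3}\exp\big((1+\delta)^2(1+2\delta)\lambda\big),\qquad H=4U/\alpha^2.
$$
All constants in $O(\cdot)$ are absolute. For the constant-factor guarantee alone, the reader may take $\delta=1$.

### 3.1 Loads and Segments

For $e\in E_k$, let $p_e=x_e/(q_e\phi_ka_{i(e)})$. This is the probability with which the relaxation offers a given idle unit at $i(e)$ to a type-$k$ customer along $e$. We measure the competition that $e$ faces from a unit at $i$ by
$$c_e(i)=\sum_{e'\in E_k:\ i(e')=i,\ q_{e'}\ge q_e}p_{e'} .$$
Thus offers that are more likely to be accepted get priority. Set $c_e=0$ for empty arcs. Spreadness and (2) give
$$c_e(i)\le\rho,\qquad\sum_i a_ic_e(i)\le1 .$$

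For a set of arcs $\sigma$, let $c_\sigma(i)=\max_{e\in\sigma}c_e(i)$ and $M(\sigma)=\sum_ia_ic_\sigma(i)$. The function $M$ is monotone and subadditive.

Decompose $x$ into weighted simple cycles, using at most as many cycles as there are arcs. A cycle with $M<\delta$ is a single *light segment*. Cut every other cycle into consecutive *heavy segments*: close a segment as soon as its $M$ reaches $\delta$, and append any remainder to the last segment. Heavy segments then satisfy
$$\delta\le M(\sigma)\le1+2\delta .$$
Each segment $\sigma$ inherits the weight $w_\sigma$ of its cycle, so $x_e=\sum_{\sigma\ni e}w_\sigma$. Segments of different cycles are regarded as distinct. We write $\omega(\sigma)=\sum_{e\in\sigma}\omega_e$.

A *position* is a node or an arc with $\tau_e>0$. We extend $c_e$ and $c_\sigma$ by zero to positions that are arcs. If the units $u$ have positions $y_u$ and *speeds* $s_u\ge0$, the *loads* are
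$$L_e=\sum_us_uc_e(y_u),\qquad L_\sigma=\sum_us_uc_\sigma(y_u).$$
In particular, $L_e\le L_\sigma$ whenever $e\in\sigma$.

### 3.2 The Switching Graph

We define a weighted multigraph $\mathcal G$. Its edges are oriented but may carry flow of either sign. Its vertices are the nodes $i$ and one vertex $v_\sigma$ for each heavy segment, with isolated vertices discarded. Each edge has an *image*, which is a signed path in the original network.

- **Main edges.** Each heavy segment $\sigma$ is an edge of weight $w_\sigma$ from $v_\sigma$ to $v_{\sigma^+}$, where $\sigma^+$ is the next segment of its cycle. This edge may be a loop. Its image is the path $\sigma$.
- **Switch edges.** For each heavy $\sigma$ and node $i$ with $c_\sigma(i)>0$, fix an arc $e\in\sigma$ with $c_e(i)=c_\sigma(i)$, say $e\in E_k$. For each arc $e'$ in the sum defining $c_e(i)$, and each segment $\sigma'\ni e'$, add an edge from $v_\sigma$ to $i$ of weight $w_\sigma w_{\sigma'}/(q_{e'}\phi_k)$. We say that this edge *borrows* $(e',\sigma')$. Its image follows $\sigma$ up to and including $e$, then traverses $e'$ backwards.

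The image of a switch edge is a path because $e$ and $e'$ have the same head. Identifying $v_\sigma$ with the first node of $\sigma$, we see that circulations in $\mathcal G$ map to signed circulations in the network.

Let $\deg(v)=\sum_{b\ni v}w_b$, where $b$ ranges over edges and loops count twice. For a function $\psi$ on the vertices, let $\nabla_b\psi$ be its increment along $b$, and let $\mathcal E(\psi)=\sum_bw_b(\nabla_b\psi)^2$. Diagonalize $\mathcal E$ with respect to $\|\psi\|^2=\sum_v\deg(v)\psi(v)^2$. Let $\mathcal V$ be the span of the eigenvectors with eigenvalue below $\delta/6$.

**Lemma 3 (structure of the switching graph).**

1. The switch edges leaving $v_\sigma$ have total weight at most $3w_\sigma$.
2. The edges borrowing $(e',\sigma')$ have total weight at most $w_{\sigma'}$.
3. $\dim\mathcal V\le4m$.

*Proof.* Summing over $\sigma'$ and then $e'$ shows that the total switch weight from $v_\sigma$ to $i$ is $w(\sigma,i)=w_\sigma a_ic_\sigma(i)$. Its sum over $i$ is $w_\sigma M(\sigma)\le3w_\sigma$, which proves (i).

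For (ii), let $e'\in E_k$. A segment $\sigma$ contributes at most one edge borrowing $(e',\sigma')$, and does so only if it contains some $e\in E_k$ with $q_e\le q_{e'}$. By (2), such segments have total weight at most
$$\sum_{e\in E_k:\,q_e\le q_{e'}}x_e\le q_{e'}\phi_k .$$
Multiplying by $w_{\sigma'}/(q_{e'}\phi_k)$ proves (ii).

For (iii), the switch edges form a bipartite graph, whose degrees we denote by $\deg'$. We have $w(\sigma,i)/\deg'(v_\sigma)=a_ic_\sigma(i)/M(\sigma)\le a_i\rho/\delta\le a_i$. The squared Frobenius norm of its normalized biadjacency matrix is therefore
$$\sum_{i,\sigma}\frac{w(\sigma,i)^2}{\deg'(v_\sigma)\deg'(i)}\le\sum_ia_i\le m .$$
So at most $4m$ singular values exceed $1/2$. On a subspace of codimension at most $4m$, the switch edges alone contribute at least $\frac12\sum_v\deg'(v)\psi(v)^2$ to $\mathcal E(\psi)$.

Finally, $\deg(i)=\deg'(i)$ and $\deg(v_\sigma)=\deg'(v_\sigma)+2w_\sigma\le3\deg'(v_\sigma)/\delta$. Thus $\mathcal E(\psi)\ge\frac\delta6\|\psi\|^2$ on that subspace, and the Courant–Fischer theorem gives (iii). ∎

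### 3.3 Damping a Circulation

Call an edge set $D$ of $\mathcal G$ *thin* if
$$\sum_{b\in D}w_b(\nabla_b\xi)^2\le\alpha^2\,\mathcal E(\xi)\qquad\text{for all }\xi\in\mathcal V .$$
For a signed flow $g$, let $\operatorname{div}g$ denote inflow minus outflow, so that $\sum_v\psi(v)\operatorname{div}g(v)=\sum_bg_b\nabla_b\psi$.

**Lemma 4 (rerouting flow off a thin set).** Suppose $g$ is supported on a thin set, $|g_b|\le w_b$ for all $b$, and $|\operatorname{div}g(v)|\le\alpha\deg(v)$ for all $v$. Then there is a flow $g'$ with the same divergence and $|g'_b|\le\frac{\delta}{100}w_b$ for all $b$.

*Proof.* Let $\psi$ be the indicator of a vertex set, so that $P=\mathcal E(\psi)$ is the weight of its cut. By the max-flow min-cut theorem, it suffices to show $|\sum_v\psi(v)\operatorname{div}g(v)|\le\delta P/100$.

Let $\xi$ be the orthogonal projection of $\psi$ onto $\mathcal V$. Then $\mathcal E(\xi)\le P$ and $\|\psi-\xi\|^2\le6P/\delta$. Hence the set $Q=\{v:|\psi(v)-\xi(v)|>1/3\}$ has total degree at most $54P/\delta$.

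Let $\tilde\psi$ be $3\xi-1$ truncated to $[0,1]$. It agrees with $\psi$ outside $Q$, so
$$\Big|\sum_v(\psi-\tilde\psi)(v)\operatorname{div}g(v)\Big|\le54\alpha P/\delta .$$
An edge with $\nabla_b\tilde\psi\ne0$ lies in the cut or meets $Q$, so such edges have total weight at most $55P/\delta$. Since $|\nabla_b\tilde\psi|\le3|\nabla_b\xi|$, Cauchy–Schwarz and thinness give
$$\Big|\sum_bg_b\nabla_b\tilde\psi\Big|\le3\sqrt{55P/\delta}\,\sqrt{\alpha^2P}\le23\alpha P/\delta .$$
The two bounds add up to $77\alpha P/\delta\le\delta P/100$. ∎

Let $\zeta$ be the piecewise linear function on $[0,\infty)$ with $\zeta(l)=2^{-l}$ at the integers. The next lemma damps a circulation by arbitrarily large factors, with an error that is small relative to the damped weights.

**Lemma 5 (damping).** Let $t_b,t_v\ge0$ be numbers on the edges and vertices of $\mathcal G$ such that

- $t_b\ge t_v$ whenever $b\ni v$;
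- $\sum_{b\ni v}w_b(t_b-t_v)\le\alpha\deg(v)$ for all $v$;
- $\{b:t_b>0\}$ is thin.

Then for every circulation $\gamma^0$ with $|\gamma^0_b|\le w_b$, there is a circulation $\gamma$ with
$$|\gamma_b-\zeta(t_b)\gamma^0_b|\le\tfrac{\delta}{10}\,\zeta(t_b)\,w_b\qquad\text{for all }b .$$

*Proof.* Let $\kappa=\delta/100$. Starting from $\varepsilon^0=0$, we construct circulations $\gamma^l$ such that
$$\gamma^l_b=\zeta(\min\{t_b,l\})\gamma^0_b+\varepsilon^l_b,\qquad |\varepsilon_b^l|\le2\kappa2^{-l}w_b\ \text{ whenever }t_b\ge l.\tag{5}$$

Given $\gamma^l$, the circulation $\bar\gamma=\gamma^l-2^{-l-1}\gamma^0$ satisfies $|\bar\gamma_b|\le2^{-l}w_b$ whenever $t_b\ge l$. On both edges and vertices, let $\chi$ be $t-l$ truncated to $[0,1]$. Put $g_b=\chi_b\bar\gamma_b$. This flow is supported on $\{b:t_b>l\}$, which is thin.

Because $\bar\gamma$ is a circulation,
$$\operatorname{div}g(v)=\sum_{b\ni v}\pm(\chi_b-\chi_v)\bar\gamma_b .$$
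Here $0\le\chi_b-\chi_v\le t_b-t_v$, and every nonzero term has $t_b>l$. Hence $|\operatorname{div}g(v)|\le\alpha2^{-l}\deg(v)$.

Lemma 4, applied to $2^lg$, gives a flow $g'$ with the divergence of $g$ and $|g'_b|\le\kappa2^{-l}w_b$. Set $\gamma^{l+1}=\gamma^l-g+g'$. This is a circulation, and
$$\varepsilon^{l+1}_b=(1-\chi_b)\varepsilon_b^l+g'_b .$$
Since $\chi_b=1$ when $t_b\ge l+1$, property (5) is preserved.

Stop once $l\ge\max_bt_b$. For an edge with $\lfloor t_b\rfloor=l_0$, the final error is at most
$$\Big(2\kappa2^{-l_0}+\sum_{l\ge l_0}\kappa2^{-l}\Big)w_b=4\kappa2^{-l_0}w_b\le8\kappa\,\zeta(t_b)w_b .\qquad∎$$

### 3.4 Admissible Loads

We now find one matrix inequality on the loads that allows Lemma 5 to be applied. Given numbers $F_\sigma\ge0$ on the segments, define $h$ by the linear equations
$$
\begin{aligned}
h_\sigma&=F_\sigma &&\text{for light }\sigma,\\
h_\sigma&=F_\sigma+h(v_\sigma)+h(v_{\sigma^+}) &&\text{for heavy }\sigma,\\
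h_b&=h_\sigma+h_{\sigma'}+h(i) &&\text{for }b\text{ from }v_\sigma\text{ to }i\text{ borrowing }(e',\sigma'),\\
h(v)&=\frac1{10\deg(v)}\sum_{b\ni v}w_bh_b &&\text{for each vertex }v .
\end{aligned}
$$
Each edge value is a sum of at most two entries of $F$ and five vertex values. The equations for the vertex values are thus a monotone contraction with factor $1/2$ in the maximum norm. So $h$ is unique, and is linear in $F$ with nonnegative coefficients. When $F\equiv1$, the vertex values are at most $2/5$ and all other values are at most $4$.

On $\mathcal V\times\mathbb R$, consider the quadratic form
$$(\xi,\xi_0)\mapsto\sum_bw_bh_b(\nabla_b\xi)^2+\xi_0^2\sum_\sigma w_\sigma\,\omega(\sigma)\,h_\sigma .\tag{6}$$
It equals $\sum_\sigma F_\sigma A_\sigma$ for fixed positive semidefinite forms $A_\sigma$. After factoring out their common kernel, choose coordinates in which $\sum_\sigma A_\sigma=I$. By Lemma 3, these matrices have dimension $d\le4m+1\le5m$.

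Call the loads *admissible* if
$$X:=\sum_\sigma e^{\lambda L_\sigma}A_\sigma\prec U I .$$
Define the nonincreasing function $\Theta(L)=\min\{1,\ 2(He^{-\lambda L})^{\alpha/4}\}$.

**Lemma 6 (from admissible loads to a circulation).** For admissible loads there is a circulation $z$ in the network with
$$0<z_e\le x_e\,\Theta(L_e)\ \text{ for all }e,\qquad \omega\cdot z\ge\frac{\omega\cdot x}{1+O(\delta)} .$$

*Proof.* Take $F_\sigma=e^{\lambda L_\sigma}$. Admissibility says that the form (6) is at most $U$ times its value at $F\equiv1$. Therefore
$$\sum_bw_bh_b(\nabla_b\xi)^2\le4U\mathcal E(\xi)\ \text{ on }\mathcal V,\qquad\sum_\sigma w_\sigma\omega(\sigma)h_\sigma\le4U\,\omega\cdot x .\tag{7}$$

On edges, vertices and light segments, set $t=\alpha\max\{0,\log_{10}(h/H)\}$. We check the hypotheses of Lemma 5. For $b\ni v$ we have $h_b\ge h(v)>0$, so
$$0\le t_b-t_v\le\alpha\log_{10}(h_b/h(v)).$$
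The weighted mean of $h_b/h(v)$ over $b\ni v$ is $10$. By Jensen's inequality, the weighted mean of $t_b-t_v$ is at most $\alpha$. Finally, $\{b:h_b>H\}$ is thin by (7), since $H=4U/\alpha^2$.

Apply Lemma 5 to the circulation that carries $w_\sigma$ on each main edge and zero on the switch edges. Let $\hat z$ be the image of the result, plus flow $\zeta(t_\sigma)w_\sigma$ around each light cycle $\sigma$. Then $\hat z$ is a circulation.

The error in $\hat z_e$ comes from the edges whose images use $e$. For each $\sigma\ni e$, these are among the main edge $\sigma$, the switch edges leaving $v_\sigma$, and the edges borrowing $(e,\sigma)$. By Lemma 3 they have total weight at most $5w_\sigma$. Each has $h_b\ge h_\sigma$, and hence $\zeta(t_b)\le\zeta(t_\sigma)$. It follows that
$$\Big|\hat z_e-\sum_{\sigma\ni e}\zeta(t_\sigma)w_\sigma\Big|\le\frac\delta2\sum_{\sigma\ni e}\zeta(t_\sigma)w_\sigma .$$

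Put $z=\hat z/(1+\delta/2)$, which is positive on every arc. We have $\zeta(t)\le\min\{1,2^{1-t}\}$, $h_\sigma\ge e^{\lambda L_\sigma}$ and $\log_{10}2>1/4$. So $\zeta(t_\sigma)\le\Theta(L_\sigma)\le\Theta(L_e)$ for $e\in\sigma$, which gives the upper bound on $z_e$.

By (7), the segments with $t_\sigma>0$ account for at most an $\alpha^2$ fraction of $\omega\cdot x$. All other segments have $\zeta(t_\sigma)=1$. Thus
$$\omega\cdot z\ge\frac{1-\delta/2}{1+\delta/2}\,(1-\alpha^2)\,\omega\cdot x .\qquad∎$$

### 3.5 Speeds and the Balance Function

We enforce admissibility by slowing units down. For a configuration $\mathbf y=(y_1,\dots,y_N)$, let $X(s)$ be the matrix $X$ at speeds $s$. Define
$$\Psi(s)=-\nu\ln\det\big(I-X(s)/U\big),\qquad J(s_u)=s_u-1-\ln s_u ,$$
with $\Psi=\infty$ when the loads are not admissible. The function $\Psi$ is nonnegative, nondecreasing and convex. Indeed, $X(s)$ is nondecreasing and convex in the semidefinite order, and $-\ln\det(I-X/U)$ is nondecreasing and convex in $X$.

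The *balance function* $W$ is given by
$$\ln W(\mathbf y)=\min_{s>0}\Big\{\sum_uJ(s_u)+\Psi(s)\Big\}.\tag{8}$$
Since $X(0)=I\prec UI$, the minimum is finite, and clearly $W\ge1$. The minimizer is unique and satisfies
$$1/s_u=1+\partial_u\Psi(s).\tag{9}$$
In particular, $s_u\le1$.

We write $L_e(\mathbf y)$ for the loads at the minimizer, and $z(\mathbf y)$ for the circulation that Lemma 6 assigns to them. The configuration without unit $u$ is $\mathbf y_{-u}$.

**Lemma 7 (removing one unit).** Let $s$ be the minimizer for $\mathbf y$. For every unit $u$ and arc $e$,
$$\frac{W(\mathbf y_{-u})}{W(\mathbf y)}\le\min\{1,\ e^{2\delta}s_u\},\qquad L_e(\mathbf y)\le(1+\delta)L_e(\mathbf y_{-u})+2\delta .$$

*Proof.* Let $s^0$ be $s$ with coordinate $u$ set to zero. Using its other coordinates in (8) for $\mathbf y_{-u}$ gives
$$\ln\frac{W(\mathbf y_{-u})}{W(\mathbf y)}\le-J(s_u)-\big(\Psi(s)-\Psi(s^0)\big)\le0 .\tag{10}$$

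Let $S=UI-X(s)$. Since $\lambda s_uc_\sigma(y_u)\le\lambda\rho=\delta$, we have $X(s)-X(s^0)\succeq(1-\delta)s_u\,\partial_uX(s)$. Equation (9) gives $\nu s_u\operatorname{tr}(S^{-1}\partial_uX)=1-s_u$. Using $\det(I+B)\ge1+\operatorname{tr}B$ for $B\succeq0$, we obtain
$$\Psi(s)-\Psi(s^0)\ge\nu\ln\Big(1+\frac{(1-\delta)(1-s_u)}\nu\Big)\ge1-s_u-2\delta .$$
So the left side of (10) is at most $\ln s_u+2\delta$, which proves the first claim.

For the second claim, let $s'$ be the minimizer for $\mathbf y_{-u}$, extended by $s'_u=0$. Convexity gives $\langle\nabla\Psi(s)-\nabla\Psi(s'),s-s'\rangle\ge0$. Substituting (9) for both configurations and using $\partial_u\Psi(s')\ge0$, we get
$$s_u+\sum_{u'\ne u}\frac{(s_{u'}-s'_{u'})^2}{s_{u'}s'_{u'}}\le1 .$$
All speeds are at most $1$, so this implies $\sum_{u'}(\sqrt{s_{u'}}-\sqrt{s'_{u'}})^2\le1$. The triangle inequality for the Euclidean norm with weights $c_e(y_{u'})\le\rho$ now gives
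$$\sqrt{L_e(\mathbf y)}\le\sqrt{L_e(\mathbf y_{-u})}+\sqrt\rho .$$
Squaring yields $L_e(\mathbf y)\le(1+\delta)L_e(\mathbf y_{-u})+(1+1/\delta)\rho$, and the last term is at most $2\delta$. ∎

Define a distribution on positions by $\pi(i)=a_i/m$ and $\pi(e)=\tau_ex_e/m$, and write $\pi(\mathbf y)=\prod_u\pi(y_u)$. Let $Z_N=\sum_{\mathbf y}\pi(\mathbf y)W(\mathbf y)$, where the sum is over configurations of $N$ units. By Lemma 7, $1\le Z_0\le Z_1\le\dots\le Z_m$.

**Lemma 8 (the normalizing constant).** $Z_m\le\exp(5\delta^2m)$.

*Proof.* We draw $y_1,\dots,y_m$ independently from $\pi$ and fix a speed for each unit as it appears. Let
$$\eta=(1+\delta)^2(1+2\delta)\lambda/m,\qquad U_l=2\delta^{-3}(1+\eta)^l ,$$
so that $U_m\le U$. Let $X_l$ be the matrix $X$ for the first $l$ units. We maintain $X_l\prec U_lI$ and show that
$$\Xi_l=\exp\Big(\sum_{u\le l}J(s_u)\Big)\det(I-X_l/U_l)^{-\nu}$$
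is a supermartingale.

Put $S=U_{l+1}I-X_l$ and $R=\operatorname{tr}(S^{-1}X_l)$. First raise the barrier from $U_l$ to $U_{l+1}$. This multiplies $\Xi_l$ by
$$\det(I-\eta S^{-1}X_l)^\nu\le e^{-\nu\eta R}.$$

Next add a unit at position $y$ with speed $s\le1$. Since $\lambda c_\sigma(y)\le\delta\le1$, we have $X_{l+1}\preceq X_l+sB_y$, where
$$B_y=(1+\delta)\lambda\sum_\sigma e^{\lambda L_\sigma}c_\sigma(y)A_\sigma$$
and $L_\sigma$ is the load of the first $l$ units. Let $\beta=\operatorname{tr}(S^{-1}B_y)$ and choose $s=1/(1+(\nu+1)\beta)$. Then $s\beta<1$, so $X_{l+1}\prec U_{l+1}I$. The determinant factor in $\Xi$ grows by at most
$$(1-s\beta)^{-\nu}=\Big(1+\frac\beta{1+\nu\beta}\Big)^\nu\le\exp\Big(\frac{\nu\beta}{1+\nu\beta}\Big)\le e^{1-s}.$$
Together with $e^{J(s)}=e^{s-1}/s$, adding the unit multiplies $\Xi$ by at most $1/s=1+(\nu+1)\beta$.

For $y\sim\pi$ we have $\mathbb E\,c_\sigma(y)=M(\sigma)/m\le(1+2\delta)/m$. Hence $(\nu+1)\mathbb E\beta\le\nu\eta R$, and
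$$\mathbb E[\Xi_{l+1}\mid y_1,\dots,y_l]\le e^{-\nu\eta R}(1+\nu\eta R)\,\Xi_l\le\Xi_l .$$

The chosen speeds are a candidate in (8), so $W(\mathbf y)\le\Xi_m$. Therefore
$$Z_m\le\Xi_0=(1-\delta^3/2)^{-\nu d}\le e^{\delta^2d}\le e^{5\delta^2m}.\qquad∎$$

### 3.6 The Policy

Let
$$\Lambda=e^{2\delta}\Big[2\delta+(1+\delta)\Big(\frac{\ln H}\lambda+\frac8{\alpha\lambda}\Big)\Big].$$
We have $\ln H/\lambda=(1+\delta)^2(1+2\delta)+\delta^3\ln(8\cdot10^8\delta^{-7})$ and $8/(\alpha\lambda)=8\cdot10^4\delta$. Thus $1\le\Lambda\le1+O(\delta)$.

> **Algorithm 1: The Balanced Dispatch Policy**
>
> Draw $N$ uniformly from the $\lceil\delta m/2\rceil$ largest integers in $\{1,\dots,m\}$. Use $N$ units and park the rest. In configuration $\mathbf y$, compute for each unit $u$
> $$\theta_u=\frac{W(\mathbf y_{-u})}{\Lambda\,W(\mathbf y)},\qquad z^u=z(\mathbf y_{-u}).$$
>
> 1. When a type-$k$ customer arrives, offer her the pair $(u,e)$ with probability $\theta_up_ez^u_e/x_e$, for each $e\in E_k$ and each $u$ with $y_u=i(e)$. With the remaining probability, make no offer.
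> 2. Send a unit $u$ at node $i$ along each empty arc $e$ leaving $i$ at rate $\theta_uz^u_e/a_i$.
> 3. For a unit $u$ on arc $e$, run a clock at speed $\theta_uz^u_e/x_e$. Treat the unit as being on $e$ until this clock reaches the realized duration of the trip.

**Lemma 9 (the policy is implementable).** The probabilities in rule 1 sum to at most one. Rule 3 never releases a unit before it physically arrives.

*Proof.* The second claim holds because $\theta_u\le1$ and $z^u\le x$.

For the first, let $s$ be the minimizer for $\mathbf y$, and put $G(L)=\Theta\big((L-2\delta)/(1+\delta)\big)$. By Lemmas 6 and 7, the pair $(u,e)$ has probability at most
$$\frac{e^{2\delta}}\Lambda\,s_up_e\,G(L_e(\mathbf y)).$$
List the pairs in nonincreasing order of $q_e$. By definition, $L_e(\mathbf y)$ is at least the sum of $s_{u'}p_{e'}$ over all pairs up to and including $(u,e)$. Since $G$ is nonincreasing,
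$$\sum_{(u,e)}s_up_e\,G(L_e(\mathbf y))\le\int_0^\infty G=2\delta+(1+\delta)\int_0^\infty\Theta .$$
Finally, $\int_0^\infty\Theta\le\ln H/\lambda+8/(\alpha\lambda)$, so the total probability is at most one. ∎

Because durations are exponential, the configuration tracked by the policy is a Markov chain. A unit $u$ at $i$ enters any arc $e$ leaving $i$ at rate $\theta_uz^u_e/a_i$. A unit on $e$ completes it at rate $\theta_uz_e^u/(\tau_ex_e)$.

**Lemma 10 (stationary distribution).** Given $N$, this chain is irreducible and has stationary distribution $\pi(\mathbf y)W(\mathbf y)/Z_N$. Its long-run vector of trip rates is
$$\frac{N}{m\Lambda}\sum_{\mathbf y'}\frac{\pi(\mathbf y')W(\mathbf y')}{Z_N}\,z(\mathbf y'),\tag{11}$$
where $\mathbf y'$ ranges over configurations of $N-1$ units.

*Proof.* All the rates above are positive and the network is strongly connected, so the chain is irreducible.

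Fix a unit $u$ and the configuration $\mathbf y'$ of the other units. Under the proposed distribution, the probability flux of $u$ entering $e$ is
$$\frac{\pi(\mathbf y')W(\mathbf y')}{m\Lambda Z_N}\,z_e(\mathbf y').$$
If $\tau_e>0$, the flux of $u$ completing $e$ is the same. Since $z(\mathbf y')$ is a circulation, these fluxes balance at every position of $u$. Summing over $u$ gives the balance equations, and summing over $u$ and $\mathbf y'$ gives (11). ∎

The policy takes polynomial time per event. The graph $\mathcal G$ has polynomial size, and the matrices $A_\sigma$ are computed once by linear algebra. Each event requires at most $m+1$ instances of the convex program (8) and $m$ applications of Lemma 6. Since $\lambda L_\sigma\le m$, we have $t_b=O(m)$, so each application needs $O(m)$ maximum-flow computations.

### 3.7 The Approximation Guarantee

**Lemma 11 (from a spread solution to a policy).** From any initial state, the expected long-run trip rates $f$ of Algorithm 1 form a circulation with
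$$0\le f\le x,\qquad \omega\cdot f\ge\frac{\omega\cdot x}{1+O(\delta)} .$$

*Proof.* By (11), the trip rates for a given $N$ are a convex combination of the circulations $z(\mathbf y')$, multiplied by
$$\frac{N}{m\Lambda}\cdot\frac{Z_{N-1}}{Z_N}\le1 .$$
Hence $f$ is a circulation with $0\le f\le x$. By Lemma 6, it remains to bound the mean of this multiplier from below.

Let $\Delta=\lceil\delta m/2\rceil$. We always have $N/m\ge1-\delta/2$. The arithmetic–geometric mean inequality and Lemma 8 give
$$\mathbb E\Big[\frac{Z_{N-1}}{Z_N}\Big]\ge\Big(\frac{Z_{m-\Delta}}{Z_m}\Big)^{1/\Delta}\ge e^{-10\delta}.$$
Since $\Lambda=1+O(\delta)$ and $\delta\le1$, the claim follows. ∎

**Theorem 12 (approximation guarantee for pricing, dispatch and repositioning).** There is an absolute constant $C$ with the following property. Every instance has a policy, computable in polynomial time and using polynomial time per event, whose long-run expected reward from any initial state is at least
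$$\frac{\mathrm{LP}}{1+C\,(n^*/m)^{1/5}}\ \ge\ \frac{\mathrm{OPT}}{1+C}.$$

*Proof.* We may assume $\mathrm{LP}>0$. Let $\delta=(n^*/m)^{1/5}$, and let $(x^*,a^*)$ be an optimal solution with $\sum_ia_i^*\le n^*$.

The support of $x^*$ contains no cycle of negative reward, since reducing the flow around such a cycle would improve the solution. Shortest-path potentials therefore give rewards $\tilde r$ that are nonnegative on this support and agree with $r$ in total on every circulation. Let $\tilde r^+$ and $\tilde r^-$ be the positive and negative parts of $\tilde r$.

The solution $(x^*,\delta^{-4}a^*)/(1+\delta)$ is $\delta^4$-spread. It satisfies (4) because $\delta^{-4}n^*=\delta m$. By strong connectivity, a strictly positive $\delta^4$-spread solution also exists: take $a_i=m/(2n)$ and a sufficiently small positive circulation. Mix the first solution with weight $1-\epsilon$ and the second with weight $\epsilon$, then increase one $a_i$ until (4) is tight. Call the result $(x,a)$.

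Run Algorithm 1 with $\omega=\tilde r^+$. By Lemma 11, its reward is
$$r\cdot f=\tilde r\cdot f\ge\frac{\tilde r^+\cdot x}{1+O(\delta)}-\tilde r^-\cdot x .$$
The right side is affine in $\epsilon$. At $\epsilon=0$ we have $\tilde r^+\cdot x=\mathrm{LP}/(1+\delta)$ and $\tilde r^-\cdot x=0$. So we can compute an $\epsilon>0$ for which the reward is at least $\mathrm{LP}/(1+O(\delta))$. The second inequality follows from Lemma 1 and $n^*\le m$. ∎

## 4 Applications and Limits of the Framework

### 4.1 Multi-Objective Settings

The relaxation approximates the whole set of achievable trip rates.

**Corollary 13 (all trips simultaneously).** Let $(x,a)$ be any feasible solution, let $\delta=(\max\{1,\sum_ia_i\}/m)^{1/5}$, and let $\epsilon>0$. Some finite mixture of policies has expected trip rates $f$ with
$$\frac{x_e}{1+O(\delta)}\le f_e\le x_e+\epsilon\qquad\text{for every arc }e .$$

*Proof.* As in Theorem 12, construct a strictly positive $\delta^4$-spread solution whose flow $\hat x$ satisfies $x_e/(1+\delta)^2\le\hat x_e\le x_e+\epsilon$. Let $\mathcal F$ be the convex hull of the vectors that Lemma 11 produces for this solution as $\omega\ge0$ varies. Every member of $\mathcal F$ is at most $\hat x$.

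By Lemma 11 and the minimax theorem, the closure of $\mathcal F$ contains a vector that is at least $\hat x/(1+O(\delta))$. Since $\hat x>0$, so does $\mathcal F$ itself, after enlarging the constant. ∎

Thus any number of nonnegative objectives, such as revenue, welfare and service levels by neighborhood, can be approximated at once. Upper bounds on empty mileage are preserved up to an arbitrarily small error. This corollary asserts existence only.

### 4.2 Hardness of Approximation

**Proposition 14.** Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates $\mathrm{OPT}$ within a constant factor below $e/(e-1)$.

*Proof.* Feige [Fei98] proved this hardness for the problem of choosing $m$ sets from a family so as to cover the most elements. Given such an instance, create a depot and one node for each nonempty set. Each element is a type of rate $1$ whose destination is the depot. It can be served, with $q_e=r_e=1$, from the nodes of the sets containing it. Free empty arcs lead from the depot to every other node, and all durations are zero.

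At any moment, the reward rate is at most the number of elements covered by the occupied nodes. Returning each unit to its node after every ride attains the maximum coverage. So $\mathrm{OPT}$ equals that maximum. ∎

### 4.3 Units with Memory

The switching graph relies on all arcs of one type having the same head. This fails if nodes also record a persistent state of the vehicle, and the theorem then fails too.

**Proposition 15.** If arcs of one type may have different heads, then for every $m$ there is an instance with $\mathrm{LP}\ge m/2$ and $\mathrm{OPT}\le1$.

*Proof.* Take $m^2$ colors, and one type of rate $1$ for each set of $m$ colors. Each color belongs to the same number $K$ of types. A node consists of a color and a counter in $\{0,\dots,B\}$ for each of that color's types.

A unit can serve one of its types if that counter is below $B$. The ride is instantaneous, is always accepted, earns $1/K$ and increments the counter. When all counters reach $B$, they reset to zero. Empty arcs join all pairs of nodes at cost $2Bm$.

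For large $B$, a lone unit that serves whenever it can completes a round in expected time at most $2B$, and earns $B$. Give each color mass $1/m$, distributed according to this stationary process. Each type then receives flow at most $1/m$ from each of its $m$ colors. The solution is feasible and has value at least $m/2$.

Under any policy, the units' colors are fixed between consecutive empty moves, so they all lie in some type $k$. In such a period, a unit's ride counts for any two of its types differ by at most $2B$. The total reward in the period is therefore at most the number of type-$k$ arrivals plus $2Bm$. The cost of the next empty move cancels the second term, so $\mathrm{OPT}\le1$. ∎

## 5 Conclusions

We have shown that a linear flow relaxation captures joint pricing, dispatch and repositioning up to an absolute constant, however finely the network is described. It becomes asymptotically exact when the fleet is large and the relaxation keeps a vanishing fraction of it idle.

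The main open problem is the true constant. Without dispatch, static pricing is within a factor $2$ of optimal [ES26], and we do not know whether dispatch forces a larger gap to the relaxation. It is also open whether the exponent $1/5$ can be raised to $1/2$, and whether a policy as simple as backpressure can match our guarantee. Finally, our results concern the steady state with known demand and give no bound on the time needed to reach it.

## Appendix A: Proof of Lemma 1

Fix a policy, an initial state and a horizon $T$. Let $Tx_e$ be the expected number of trips started on $e$, and let $a_i$ be the expected time-average number of idle units at $i$.

The expected number of offers of a service arc $e$ is $Tx_e/q_e$. Each customer receives at most one offer, which gives (2). Offers from $i$ to type $k$ occur at rate at most $\phi_k$, and only while $i$ holds an idle unit, which gives (3).

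The numbers of trips started towards a node and away from it differ by at most $2m$. The expected total time spent on $e$ is $\tau_e$ times the expected number of completed trips, and so is at least $\tau_e(Tx_e-m)$. Hence (1) and (4) hold up to errors that vanish as $T\to\infty$.

The relaxation is feasible. It is also bounded, because (2) bounds the service flows and empty arcs have nonpositive rewards. It therefore has an optimal dual solution, and weak duality gives $r\cdot x\le\mathrm{LP}+o(1)$. ∎

## Appendix B: Repositioning Only at the End of a Ride

In [BFL22], a unit may be redirected only when it completes a ride. To model this, give each destination $j$ a drop-off copy $j'$ at which rides end. No service arc leaves $j'$. The only empty arcs lead from such copies to original nodes, and the arc from $j'$ to $j$ is free and instantaneous. Lemma 1 bounds every policy of this restricted kind.

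In the construction, set $a_{j'}=0$ and do not count $j'$ as a position. When unit $u$ is released at $j'$, it immediately takes an outgoing arc $e$ with probability proportional to $z^u_e$. The flux in Lemma 10 is still proportional to $z^u$ on every arc, and no other step uses positivity of $a_{j'}$. Theorem 12 therefore holds with a single redirection decision per ride, made when the unit is released.
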